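\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}_p}
\newcommand{\Cn}{\mathcal{C}^n}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\begin{document}

\title{A short proof of the resistance estimate for supercritical percolation clusters in boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abe proved that the maximal effective resistance on the largest supercritical percolation cluster in $[-n,n]^d\cap\Z^d$, $d\ge2$, is almost surely of order $\log n$. We give a short proof. We push a random broken line around the bad blocks of the usual renormalization, and bound the energy of the resulting flow by one exponential moment. Neither grids of disjoint crossings nor chemical distance estimates are needed. The argument also gives an exponential tail for the resistance between two given vertices, and it recovers the order $n^d(\log n)^2$ of the cover time.
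\end{abstract}

\section{Introduction}\label{intro}
Effective resistances control the recurrence, the hitting times and the cover time of a random walk; see \cite{LPW,LP}. It is therefore natural to ask how much they grow when the edges of a lattice are deleted at random.

For the infinite supercritical cluster in $\Z^d$, $d\ge3$, the resistance to infinity is finite by the theorem of Grimmett, Kesten and Zhang \cite{GKZ}. Angel, Benjamini, Berger and Peres \cite{ABBP} showed that flows of finite energy can be moved from the lattice to the cluster by bridging the gaps of the cluster. In a finite box one wants a bound for all pairs of vertices at once. Benjamini and Kozma \cite{BK} record a question of Grimmett, whether the maximal resistance on the largest cluster in a square of side $n$ is $O(\log n)$; their isoperimetric method gives $O((\log n)^2)$. Abe \cite{Ab} showed that the order is $\log n$ in every dimension $d\ge2$. Finer estimates of the Green function for $d=2$, based on quantitative homogenization, appear in \cite{SZ}.

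The purpose of this paper is to give a simpler proof of Abe's theorem.

We first fix the notation. Under $\Pp$, the nearest-neighbour edges of $\Z^d$ are open independently with probability $p$. We write $\mathbb{E}_p$ for the expectation and $p_c(\Z^d)$ for the critical probability. Distances and diameters refer to the norm $|\cdot|_\infty$. The open clusters of a set $A\subset\Z^d$ are the components formed by the open edges with both ends in $A$. Put
$$B(n):=[-n,n]^d\cap\Z^d,$$
and let $\Cn$ be an open cluster of $B(n)$ with the largest number of vertices. We write $x\leftrightarrow y$ if $x$ and $y$ belong to the same open cluster of $B(n)$. In that case $R_n(x,y)$ is their effective resistance in this cluster, each edge having resistance one.

\begin{thm}[Abe \cite{Ab}]\label{resistance}
Let $d\ge2$ and $p_c(\Z^d)<p<1$. There are $c_1,c_2>0$ such that, $\Pp$-a.s., all sufficiently large $n$ satisfy
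$$c_1\log n\le\max_{x,y\in\Cn}R_n(x,y)\le c_2\log n.$$
\end{thm}

\begin{rem}
The upper bound in \cite{Ab} combines the domination theorem of \cite{LSS}, Kesten's theorem on disjoint crossings \cite{Ke}, and a chemical distance estimate valid up to the boundary of the box. The flow is then routed through grids of crossings in planar sections. We use none of these. The only non-elementary fact about percolation in our proof of Theorem \ref{resistance} is the classical one that a large block is good with high probability (Lemma \ref{uniqueness}). It is used without any rate, and only for the upper bound.
\end{rem}

\begin{rem}
The closest earlier argument is that of \cite{ABBP}. The idea of diverting a random path around the holes is taken from there, and the detours themselves (Lemma \ref{detour}) are those of Antal and Pisztora \cite{AP}. In \cite{ABBP} the energy of the diverted flow is bounded in expectation, which does not suffice for a maximum over all pairs. What we add is the exponential moment bound of Lemma \ref{moment}. The flow along the boundary of a hole never exceeds one, so the extra energy due to a hole is at most linear in its size, while its probability is exponentially small in its size.
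\end{rem}

Let $\tcov(G)$ be the expected time that the simple random walk on a finite connected graph $G$ needs to visit every vertex, maximized over the starting point. We also recover the application given in \cite{Ab}.

\begin{thm}[Abe \cite{Ab}]\label{cover_time}
Let $d\ge2$ and $p_c(\Z^d)<p<1$. There are $c_1,c_2>0$ such that, $\Pp$-a.s., all sufficiently large $n$ satisfy
$$c_1n^d(\log n)^2\le\tcov(\Cn)\le c_2n^d(\log n)^2.$$
\end{thm}

The paper is arranged as follows. Section \ref{sec:2} contains the percolation estimates. Subsection \ref{subsec:3.1} deduces Theorem \ref{cover_time} from Theorem \ref{resistance}. Subsection \ref{subsec:3.2} constructs the detours, and Subsection \ref{subsec:3.3} proves Theorem \ref{resistance}.

The letter $c$ stands for a positive constant that depends only on $d$ and $p$ and may differ at each occurrence. Numbered constants are fixed within each statement and its proof.

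\section{Percolation estimates}\label{sec:2}
We fix $d\ge2$ and $p>p_c(\Z^d)$.

\bigskip\noindent(1) Renormalization\\
The following is the basic fact of static renormalization. See \cite[Theorem 3.1]{Pi} together with \cite{GM} for $d\ge3$, \cite[Theorem 9]{CM} for $d=2$, or the account in \cite[Section 7.4]{Gr}.

\begin{lem}\label{uniqueness}
Let $0<\eta<1$. With probability tending to one as $N\to\infty$, some open cluster of $B(N)$ meets all its faces, and every other open cluster of $B(N)$ has diameter less than $\eta N$.
\end{lem}

Let $K\ge4$ be an integer and let $n\ge3K$. Split $\{-n,\dots,n\}$ into $m$ consecutive intervals, each containing between $K$ and $2K$ integers; then $2\le m\le n$. The products of these intervals partition $B(n)$ into blocks $Q_a$, indexed by the \emph{sites} $a\in T:=\{1,\dots,m\}^d$. Two sites are \emph{adjacent} if $|a-b|_\infty=1$, and connectivity in $T$ always refers to this relation. For $W\subset T$, let $\partial W$ be the set of sites outside $W$ that are adjacent to $W$.

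For each site $a$, fix a translate $\Lambda_a\subset B(n)$ of $B(3K)$ that contains $Q_a$ and all adjacent blocks. Let $N_a$ be the set of vertices of $B(n)$ within distance $6K$ of $Q_a$. Then
\begin{equation}\label{geometry}
\Lambda_b\subset N_a\ \text{ if }|a-b|_\infty\le1,\qquad N_a\cap N_b=\emptyset\ \text{ if }|a-b|_\infty\ge13.
\end{equation}
Call $a$ \emph{good} if $Q_a$ contains an open path of diameter at least $K/2$, and $\Lambda_a$ has exactly one open cluster of diameter at least $K/2$. We denote this cluster by $G_a$. The other sites are \emph{bad}.

By Lemma \ref{uniqueness}, applied to $\Lambda_a$ and to a largest translate of some $B(N)$ inside $Q_a$, a site is bad with probability at most $\delta_K$, where $\delta_K\to0$ does not depend on $n$ or $a$. Any set $A\subset T$ has at least $|A|/13^d$ sites that are congruent modulo $13$, and their states are independent by (\ref{geometry}). We can therefore fix $K=K(d,p)$ so that
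\begin{equation}\label{bad}
\Pp(\text{all sites of $A$ are bad})\le\varepsilon^{|A|}\quad\text{for all }A\subset T,\qquad\text{where }\varepsilon:=\frac1{4e\cdot9^d}.
\end{equation}

\bigskip\noindent(2) An exponential moment for the holes\\
A \emph{hole} is a connected component of the set of bad sites. Let $\mathcal H$ be the family of all holes.

\begin{lem}\label{moment}
Let $\pi:T\to[0,\infty)$ be deterministic, and write $\pi(D):=\sum_{a\in D}\pi(a)$. Put
$$S:=\sum_{a\in T}\pi(a)^2,\qquad X:=\sum_{D\in\mathcal H}|D|\min\{1,\pi(D)\}^2.$$
Then $\mathbb{E}_p(e^X)\le e^S$.
\end{lem}
{\it Proof.}
For a nonempty connected set $D\subset T$, put $h(D):=|D|\min\{1,\pi(D)\}^2$ and $g(D):=e^{h(D)}-1$. We have $h(D)\le|D|$, and also $h(D)\le|D|^2\sum_{a\in D}\pi(a)^2$ by the Cauchy--Schwarz inequality. Hence
$$g(D)\le h(D)e^{h(D)}\le|D|^2e^{|D|}\sum_{a\in D}\pi(a)^2.$$
As in the first step of a polymer expansion, write
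$$e^X=\prod_{D\in\mathcal H}(1+g(D))=\sum_{\mathcal F\subset\mathcal H}\ \prod_{D\in\mathcal F}g(D).$$
A given family $\mathcal F$ can be contained in $\mathcal H$ only if its members are disjoint and all their sites are bad. By (\ref{bad}), this has probability at most $\prod_{D\in\mathcal F}\varepsilon^{|D|}$. So, with $D$ ranging over all nonempty connected subsets of $T$,
$$\mathbb{E}_p(e^X)\le\prod_D\big(1+\varepsilon^{|D|}g(D)\big)\le\exp\Big(\sum_D\varepsilon^{|D|}g(D)\Big).$$
A site lies in at most $9^{dk}$ connected sets of size $k$, since such a set is traced by a walk of $2(k-1)$ steps around a spanning tree. Therefore
$$\sum_D\varepsilon^{|D|}g(D)\le\sum_{a\in T}\pi(a)^2\sum_{k\ge1}k^2(9^de\varepsilon)^k=S\sum_{k\ge1}k^24^{-k}\le S.\qquad\Box$$

\bigskip\noindent(3) Hairs\\
Let $e_1,\dots,e_d$ be the coordinate vectors. A \emph{hair} of length $\ell$ is an open path $v,v+e_i,\dots,v+\ell e_i$ in $B(n)$ whose vertices, apart from $v$, have no further open edges in $B(n)$. We call $v$ its \emph{base} and $v+\ell e_i$ its \emph{tip}. The resistance between base and tip is $\ell$. As in \cite{Ab}, the lower bounds come from hairs. We find them by exploring the cluster, which requires no renormalization.

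\begin{lem}\label{hair}
Let $p_c(\Z^d)<p<1$. There is $c_1>0$ such that, $\Pp$-a.s., for all large $n$, the cluster $\Cn$ contains at least $k:=\lfloor n^{1/(4d)}\rfloor$ distinct tips of hairs of length $\ell:=\lfloor c_1\log n\rfloor$.
\end{lem}
{\it Proof.}
Put $\rho:=p(1-p)^{2d}$ and $c_1:=1/(8d\log(1/\rho))$, so that $\rho^\ell\ge n^{-1/(8d)}$. Let $w:=k(\ell+1)$. For $x\in B(n)$ and a direction $i$ with $x_i+w\le n$, let $F(x,i)$ be the event that the cluster of $x$ in $B(n)$ reaches the hyperplane $\{u_i=x_i+w\}$, but contains no tip of a hair of length $\ell$ in the slab $\{x_i<u_i\le x_i+w\}$.

Reveal successively the edges inside
$$H_j:=\{u\in B(n):u_i\le x_i+j(\ell+1)\},\qquad j=0,\dots,k.$$
If $j<k$ and $x$ is joined within $H_j$ to the face $\{u_i=x_i+j(\ell+1)\}$, let $v_j$ be the lexicographically first vertex of this face to which it is so joined. Say that trial $j$ succeeds if $v_j,\dots,v_j+\ell e_i$ is a hair. This prescribes $\ell$ open edges and at most $2d\ell$ closed edges, all inside $H_{j+1}$ and none inside $H_j$. Given the edges inside $H_j$, the trial thus succeeds with probability at least $\rho^\ell$ whenever $v_j$ exists. On $F(x,i)$, all $k$ trials take place and fail. Hence
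$$\Pp(F(x,i))\le(1-\rho^\ell)^k\le\exp(-kn^{-1/(8d)}).$$
By the Borel--Cantelli lemma, almost surely none of the events $F(x,i)$ occurs for large $n$. A cluster of diameter at least $kw$ crosses $k$ disjoint slabs of width $w$ in some direction, and so it then contains $k$ distinct tips.

Finally, $\Z^d$ has an infinite open cluster almost surely, so for large $n$ the box $B(n)$ contains a self-avoiding open path with at least $n/2$ vertices. Thus $|\Cn|\ge n/2$, and the diameter of $\Cn$ is at least $(n/2)^{1/d}-1$. For large $n$ this exceeds $kw=O(n^{1/(2d)}\log n)$. $\Box$

\section{Proof of Theorem \ref{resistance} and Theorem \ref{cover_time}}
\subsection{Cover time estimate}\label{subsec:3.1}
We use three standard facts here, and nowhere else. First, $|\Cn|\ge cn^d$ for all large $n$, $\Pp$-a.s.\ (\cite[Theorem 1]{CM}, \cite[Theorem 1.2]{Pi}). Second, on a connected graph $G$ with $M$ edges, the hitting times $\tau_y$ of the simple random walk satisfy
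$$E_x\tau_y+E_y\tau_x=2M R_{\mathrm{eff}}^G(x,y).$$
Third, Matthews' bounds state that for each set $A$ of at least two vertices,
$$\log|A|\cdot\min_{x\ne y\in A}E_x\tau_y\le\tcov(G)\le(1+\log|V(G)|)\cdot\max_{x,y}E_x\tau_y.$$
For the last two facts see \cite[Chapters 10 and 11]{LPW}.

\bigskip\noindent{\it Proof of Theorem \ref{cover_time} via Theorem \ref{resistance}.}
The number $M$ of edges of $\Cn$ is of order $n^d$. By Theorem \ref{resistance}, all expected hitting times are at most $cn^d\log n$, which gives the upper bound.

For the lower bound, let $A$ be the set of tips in Lemma \ref{hair}. Take distinct $x,y\in A$, and let $v$ be the base of the hair ending at $y$. Since $x$ has degree one, it is not an inner vertex of this hair, and the walk from $x$ must visit $v$ before $y$. As $E_y\tau_v=\ell^2$ and $\ell\le M$,
$$E_x\tau_y\ge E_v\tau_y=2M\ell-\ell^2\ge M\ell\ge cn^d\log n.$$
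Since $\log|A|\ge c\log n$, the lower bound follows. $\Box$

\subsection{Detours}\label{subsec:3.2}
Both lemmas in this subsection are deterministic. The first is a form of the boundary connectivity lemma of Deuschel and Pisztora \cite{DP}. We include Tim\'ar's parity argument \cite{Ti}.

\begin{lem}\label{boundary}
If $W\subset T$ is nonempty and connected, and $U$ is a component of $T\setminus W$, then $U\cap\partial W$ is connected.
\end{lem}
{\it Proof.}
Every cycle of $T$ is a sum of triangles modulo $2$. Indeed, adding triangles replaces each diagonal edge by a nearest-neighbour path; a nearest-neighbour cycle in a box is a sum of unit squares; and a unit square is a sum of two triangles.

Suppose that $U\cap\partial W$ splits into nonempty sets $P,P'$ with no edge between them, and let $F$ be the set of edges joining $W$ to $P$. If a triangle has an edge in $F$, then its third vertex lies in $W$ or in $P$, so it has exactly two edges in $F$. Hence every cycle has an even number of edges in $F$. But we can step from $W$ into $P$, walk inside $U$ to $P'$, step back into $W$, and return inside $W$ to the start. This cycle has exactly one edge in $F$, a contradiction. $\Box$

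\begin{lem}\label{detour}
Let $x,y$ belong to an open cluster of $B(n)$ of diameter at least $K$. Let $W\subset T$ be a connected set that contains the sites whose blocks contain $x$ and $y$, and suppose that all sites of $\partial W$ are good. Then some open path joins $x$ to $y$ inside $\bigcup_{a\in W}N_a$.
\end{lem}
{\it Proof.}
We need two properties of good sites.
\begin{itemize}
\item[(i)] If $a,b$ are good and adjacent, then $G_a$ meets $G_b$. Indeed, $Q_a\subset\Lambda_a\cap\Lambda_b$ contains an open path of diameter at least $K/2$, and this path belongs to both clusters.
\item[(ii)] If $a$ is good, $u\in Q_a$ and $u\leftrightarrow x$, then $u\in G_a$. Indeed, some open path in $B(n)$ leads from $u$ to distance $\lceil K/2\rceil$ from $u$, and it stays in $\Lambda_a$ until it first reaches that distance.
\end{itemize}
Take any open path from $x$ to $y$ in $B(n)$, and consider a maximal stretch of it outside $\bigcup_{a\in W}Q_a$. The sites visited by this stretch lie in one component $U$ of $T\setminus W$. Its first and last vertices $u,v$ lie in blocks $Q_b,Q_{b'}$ with $b,b'\in U\cap\partial W$. By (ii), $u\in G_b$ and $v\in G_{b'}$. By Lemma \ref{boundary}, $b$ and $b'$ are joined by a path of sites in $\partial W$. So, by (i), $u$ and $v$ are joined by an open path inside $\bigcup_{a\in\partial W}\Lambda_a$, which is a subset of $\bigcup_{a\in W}N_a$ by (\ref{geometry}). Replace each stretch by such a path. $\Box$

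\subsection{Effective resistance estimate}\label{subsec:3.3}
Put $s_n:=\sum_{r=1}^nr^{1-d}$. Thus $1\le s_n\le1+\log n$, and $s_n\le2$ if $d\ge3$.

\begin{prop}\label{tail}
Let $d\ge2$ and $p>p_c(\Z^d)$. There is $c_1>0$ such that for all $n\ge1$, $x,y\in B(n)$ and $t\ge0$,
$$\Pp\big(x\leftrightarrow y,\ R_n(x,y)>c_1(s_n+t)\big)\le e^{-t}.$$
\end{prop}

\noindent{\it Proof of Theorem \ref{resistance} via Proposition \ref{tail}.}
Take $t=(2d+2)\log n$ and sum over the $(2n+1)^{2d}$ pairs $x,y$. The total is $O(n^{-2})$, so the Borel--Cantelli lemma gives the upper bound. For the lower bound, take the base and the tip of a hair from Lemma \ref{hair}. $\Box$

\bigskip\noindent{\it Proof of Proposition \ref{tail}.}
If $n<3K$, or if the cluster containing $x$ and $y$ has diameter less than $K$, then this cluster has at most $(6K)^d$ vertices and $R_n(x,y)\le(6K)^d$. Taking $c_1\ge(6K)^d$, we may disregard these cases. We may also assume $x\ne y$. Let $a_x,a_y$ be the sites whose blocks contain $x,y$.

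\medskip\noindent Step 1: A random broken line.
This step is the classical construction of a flow from random straight lines; see \cite[Chapter 2]{LP}. Under an auxiliary probability $\mathbf P$, let $Z$ be uniform in the real cube $[1,m]^d$. Let $\gamma$ be the set of sites within distance $1/2$ of the broken line $[a_x,Z]\cup[Z,a_y]$. The closed unit cubes centred at these sites cover the line and each of them meets it, so $\gamma$ is connected. Define
$$\pi(a):=\mathbf P(a\in\gamma\cup\partial\gamma),\qquad a\in T.$$
This function does not depend on the percolation configuration.

If $a\in\gamma\cup\partial\gamma$, then one of the two segments passes within distance $3/2$ of $a$. For $[a_x,Z]$ to do so, $Z$ must lie in a fixed cone with apex $a_x$ and solid angle at most $c(1+|a-a_x|_\infty)^{1-d}$, and likewise for $a_y$. Comparing volumes gives
$$\pi(a)\le c(1+|a-a_x|_\infty)^{1-d}+c(1+|a-a_y|_\infty)^{1-d}.$$
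At most $c(1+r)^{d-1}$ sites are at distance $r$ from a given site. Hence
\begin{equation}\label{S}
S:=\sum_{a\in T}\pi(a)^2\le c\sum_{r=0}^{m-1}(1+r)^{1-d}\le cs_n.
\end{equation}

\medskip\noindent Step 2: The flow.
Fix a configuration in which $x$ and $y$ lie in a common cluster of diameter at least $K$. Let $W$ be the union of $\gamma$ and all holes that meet $\gamma\cup\partial\gamma$. Then $W$ is connected. A bad site adjacent to $\gamma$ or to one of these holes belongs to $W$, so all sites of $\partial W$ are good. Moreover,
\begin{equation}\label{visit}
\mathbf P(a\in W)\le\begin{cases}\pi(a)&\text{if $a$ is good},\\ \min\{1,\pi(D)\}&\text{if $a$ lies in the hole $D$}.\end{cases}
\end{equation}
By Lemma \ref{detour} we can choose, as a function of $W$, a self-avoiding open path $\Gamma$ from $x$ to $y$ inside $\bigcup_{a\in W}N_a$.

Send a unit flow along $\Gamma$ and average over $Z$. The result is a unit flow from $x$ to $y$ on open edges, and its absolute value on an edge at $u$ is at most $\mathbf P(u\in\Gamma)$. By Thomson's principle, the resistance is at most the energy of this flow \cite[Theorem 9.10]{LPW}. Therefore
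$$R_n(x,y)\le2d\sum_{u\in B(n)}\Big(\sum_{a:\,u\in N_a}\mathbf P(a\in W)\Big)^2\le c\sum_{a\in T}\mathbf P(a\in W)^2.$$
The second inequality is Cauchy--Schwarz: by (\ref{geometry}) each vertex lies in at most $13^d$ sets $N_a$, and each $N_a$ has at most $(14K)^d$ vertices. With (\ref{visit}), we obtain
$$R_n(x,y)\le c(S+X),$$
where $X$ is the variable of Lemma \ref{moment} for our function $\pi$.

By that lemma and Markov's inequality, $\Pp(X>S+t)\le e^{-t}$. Outside this event, (\ref{S}) gives $R_n(x,y)\le c(2S+t)\le c_1(s_n+t)$ for a suitable $c_1$. $\Box$

\end{document}
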